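\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\add}{\opname{add}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\sgn}{\opname{sgn}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\der}{\mathcal{D}}

\begin{document}

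\title[Asymptotic sign-coherence]{Asymptotic sign-coherence via Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Nakanishi conjectured that the coefficient vectors of any cluster algebra of geometric type become sign-coherent along every monotone and balanced sequence of mutations. We disprove this conjecture in each rank $n\geq 4$. We then prove a substitute which does not refer to a sequence at all: if the underlying quiver admits a potential with finite-dimensional Jacobian algebra, then for any choice of frozen rows only finitely many coefficient vectors fail to be sign-coherent, and they occur only where the principal $c$-vector is small. For acyclic quivers this determines exactly the sequences along which asymptotic sign-coherence holds: they are those in which no $c$-vector occurs infinitely often.
\end{abstract}

\maketitle

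\section{Introduction}
A cluster algebra of geometric type is given by a square exchange matrix together with some frozen rows. The columns of the frozen part will be called \emph{coefficient vectors}. For principal coefficients they are the $c$-vectors of Fomin--Zelevinsky~\cite{FZ07}, and each of them has either nonnegative or nonpositive entries. This sign-coherence was proved by Derksen--Weyman--Zelevinsky~\cite{DWZ10} in the skew-symmetric case and by Gross--Hacking--Keel--Kontsevich~\cite{GHKK18} in general, and much of the structure theory of cluster algebras depends on it ({\it cf.}~\cite{NZ12}).

For arbitrary frozen rows, even the initial coefficient vectors need not be sign-coherent. Gekhtman--Nakanishi~\cite{GN22} conjectured that this is a transient phenomenon. Their \emph{asymptotic sign coherence conjecture} predicts that, along a sequence of mutations which moves steadily away from the initial seed and uses every direction with positive frequency, the coefficient vectors are sign-coherent from some point on. They proved it in rank two and for one sequence of mutations of the Markov quiver. The strongest results known to us are due to Burcroff--Neville~\cite{BN}. They showed that a random sequence of mutations of a quiver leads to sign-coherence with probability one, and they verified the conjecture for several families of quivers.

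In this paper, we show that the conjecture is false, and we find out what remains true. For each $n\geq 4$ we give a quiver with $n$ vertices, a monotone and balanced sequence, and two frozen rows such that the coefficient vector at the mutated vertex has one entry tending to $+\infty$ and one tending to $-\infty$ (Theorem~\ref{t:counterexample}). On the other hand, suppose that the quiver admits a potential whose Jacobian algebra has finite dimension $D$. This holds for acyclic quivers and, more generally, for quivers with a reddening sequence. We prove that for any two frozen rows $p$ and $q$, in every seed $t$ and at every vertex $k$,
\[
p_{k;t}\,q_{k;t}\ \geq\ -D\,\bigl(\|p_+\|\,\|q_-\|+\|p_-\|\,\|q_+\|\bigr),
\]
where the right hand side involves only the initial rows (Theorem~\ref{t:bound}). Thus \emph{all but finitely many coefficient vectors are sign-coherent}, whatever the frozen rows are. It follows that asymptotic sign-coherence holds along every sequence in which no principal $c$-vector occurs infinitely often. For acyclic quivers this condition is also necessary (Theorem~\ref{t:acyclic}). The finitely many exceptions cannot be disregarded: they may return forever along a monotone and balanced sequence, even for a quiver arising from a surface (Proposition~\ref{p:torus}). Our positive results concern skew-symmetric matrices only.

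The positive results rest on two ideas from Fu's paper~\cite{Fu17}. In the appendix of that paper, the sign-coherence of $c$-vectors is deduced from the observation that mutating at an incoherent column creates arrows between frozen vertices, whereas the morphism spaces between the corresponding projectives are invariant under mutation and vanish initially. For arbitrary frozen rows these spaces do not vanish and may be infinite-dimensional. We replace them by a quotient which is still invariant, still detects the arrows, and is finite-dimensional. The converse for acyclic quivers uses Fu's description of $c$-vectors as dimension vectors of exceptional modules which are dual to a silting object. A related link between signs of $g$-vectors and a mutation invariant appears in the work of Cao--Fujita--Murakami~\cite{CFM}, who characterize the pairs of cluster monomials that are sign-coherent in all seeds. Our counterexamples are period one quivers in the sense of Fordy--Marsh~\cite{FM11}. To control distances we use Warkentin's forks~\cite{War14}, much as Fomin--Neville~\cite{FN23} do for mutation cycles.

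The paper is organized as follows. Section~\ref{S:recollection} fixes the terminology, states the conjecture and collects the facts on forks and potentials that we need. The counterexamples are given in Section~\ref{S:counterexample}. In Section~\ref{S:bound} we bound the number of arrows between frozen vertices and deduce the inequality above. Section~\ref{S:special} treats acyclic quivers and the torus with one boundary component. For the convenience of the reader, Appendix~\ref{S:appendix} contains a proof of the lemma on forks.

{\it Notations.} Quivers are finite and have no loops or $2$-cycles. We identify a quiver with the skew-symmetric matrix $(b_{ij})$ in which $b_{ij}>0$ means that there are $b_{ij}$ arrows $i\to j$. We put $[x]_+=\max\{x,0\}$. For $p\in\Z^n$ we write $\|p\|=\max_i|p_i|$, $p_+=([p_i]_+)_i$ and $p_-=([-p_i]_+)_i$. The standard basis of $\Z^n$ is $\varepsilon_1,\dots,\varepsilon_n$. Algebras are defined over $\C$.

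\section{Recollection}\label{S:recollection}

\subsection{Frozen rows and coefficient vectors}
We follow~\cite{FZ07}. Let $\wt B=(b_{ij})$ be an $m\times n$ integer matrix whose top $n\times n$ part $B$ is skew-symmetrizable. We call $\wt B$ an \emph{extension} of $B$, and its last $m-n$ rows the \emph{frozen rows}. For $1\leq k\leq n$, the mutation $\mu_k(\wt B)=(b'_{ij})$ is given by
\begin{equation}\label{e:mutation}
b'_{ij}=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\
b_{ij}+\sgn(b_{ik})[b_{ik}b_{kj}]_+&\text{otherwise.}\end{cases}
\end{equation}
Let $\T_n$ be the $n$-regular tree with edges labeled by $1,\dots,n$. Placing $\wt B$ at a vertex $t_0$ and mutating along the edges, we get a matrix $\wt B_t$ for each $t\in\T_n$. The columns of the frozen part of $\wt B_t$ are the \emph{coefficient vectors} of $\wt B$ at $t$. A vector is \emph{sign-coherent} if it does not have both a positive and a negative entry.

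By \eqref{e:mutation}, each frozen row evolves independently of the other frozen rows. Thus every $p\in\Z^n$, viewed as a frozen row at $t_0$, determines a row $(p_{1;t},\dots,p_{n;t})$ at each $t$. The extension $\wh B$ with frozen rows $\varepsilon_1,\dots,\varepsilon_n$ is the \emph{principal extension}. We reserve the name \emph{$c$-vector} for its coefficient vectors
\[
c_{k;t}=\bigl((\varepsilon_1)_{k;t},\dots,(\varepsilon_n)_{k;t}\bigr).
\]
They are non-zero and sign-coherent, hence either positive or negative.

\subsection{The conjecture}
An infinite sequence $\mathbf{k}=(k_1,k_2,\dots)$ in $\{1,\dots,n\}$ defines a walk $t_0,t_1,t_2,\dots$ in $\T_n$, where $t_{s-1}$ and $t_s$ are joined by the edge labeled $k_s$. The sequence is
\begin{itemize}
\item[$\circ$] \emph{monotone} if, for each $s$, the matrix $\wh B_{t_s}$ cannot be obtained from $\wh B$ by fewer than $s$ mutations;
\item[$\circ$] \emph{balanced} if $\liminf_{s\to\infty}\frac1s\,\#\{j\leq s\mid k_j=k\}>0$ for each $k$;
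\item[$\circ$] \emph{green} if $c_{k_s;t_{s-1}}$ is positive for each $s\geq 1$.
\end{itemize}
An extension $\wt B$ is \emph{eventually sign-coherent along $\mathbf{k}$} if all its coefficient vectors at $t_s$ are sign-coherent for all large $s$.

\begin{conjecture}[Gekhtman--Nakanishi~\cite{GN22}]\label{con:GN}
Let $B$ be irreducible and let $\mathbf{k}$ be monotone and balanced. Then every extension of $B$ is eventually sign-coherent along $\mathbf{k}$.
\end{conjecture}

For a quiver, irreducible means connected. The conjecture can also be phrased as saying that the signs of a non-zero frozen row are eventually independent of that row. This form implies the one above, so our counterexamples apply to both.

\subsection{Forks}
A quiver $F=(b_{ij})$ is a \emph{fork with point of return $r$} provided that
\begin{itemize}
\item[(F1)] $|b_{ij}|\geq 2$ for all $i\neq j$;
\item[(F2)] $r$ is neither a source nor a sink, and the full subquiver on the other vertices is acyclic;
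\item[(F3)] $b_{ji}>\max\{b_{ir},b_{rj}\}$ whenever there are arrows $i\to r\to j$.
\end{itemize}
The following result is due to Warkentin~\cite{War14} ({\it cf.} Appendix~\ref{S:appendix}).

\begin{lemma}\label{l:fork}
Let $F$ be a fork with point of return $r$ and let $k\neq r$. Then $\mu_k(F)$ is a fork with point of return $k$, and it has more arrows than $F$.
\end{lemma}

\subsection{Quivers with potentials}
We follow~\cite{DWZ08}. Let $\wh{\C Q}$ be the complete path algebra of a quiver $Q$, let $\fm$ be the closed ideal generated by the arrows, and let $e_i$ be the idempotent at the vertex $i$. For a potential $W$, denote by $I_W$ the closed ideal generated by the cyclic derivatives $\partial_\gamma W$, and by $J(Q,W)=\wh{\C Q}/I_W$ the Jacobian algebra. Since $Q$ has no cycles of length at most two, we have $I_W\subseteq\fm^2$. The potential is \emph{non-degenerate} if no $2$-cycles appear under iterated mutation of $(Q,W)$. A \emph{polynomial function} on the space of potentials is a polynomial in finitely many of the coefficients of the cycles.

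\begin{theorem}[\cite{DWZ08}]\label{t:DWZ}
Let $Q$ be a quiver.
\begin{itemize}
\item[(1)] There is a countable family of non-zero polynomial functions such that each potential at which none of them vanishes is non-degenerate.
\item[(2)] Let $W$ be non-degenerate and $(Q',W')=\mu_k(Q,W)$. Then $Q'=\mu_k(Q)$, and there is an isomorphism of topological algebras
\[
(1-e_k)J(Q,W)(1-e_k)\cong(1-e_k)J(Q',W')(1-e_k)
\]
which fixes $e_i$ for all $i\neq k$.
\end{itemize}
\end{theorem}

Part (1) is Corollary~7.4 of~\cite{DWZ08}. Part (2) combines Propositions~7.1 and~6.1 with the splitting theorem of that paper. The isomorphisms constructed there are induced by continuous homomorphisms of complete path algebras fixing the idempotents. They are homeomorphisms because the algebras are pseudo-compact.

We say that $Q$ is \emph{Jacobi-finite} if $J(Q,W)$ is finite-dimensional for at least one potential $W$, and we then denote by $D(Q)$ the least dimension which occurs. Acyclic quivers are Jacobi-finite. So are all quivers admitting a reddening sequence, in particular those admitting a maximal green sequence (\cite{BDP14}, {\it cf.} Section~5 of~\cite{Keller20}).

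\section{Counterexamples to the conjecture}\label{S:counterexample}

\subsection{A family of periodic quivers}
Fix $n\geq4$. We call $2,\dots,n-1$ the \emph{middle} vertices. Let $Q_n=(b_{ij})$ be the quiver whose entries above the diagonal are
\begin{gather*}
b_{12}=b_{1n}=b_{n-1,n}=3,\\
b_{1j}=-3\quad(3\leq j\leq n-1),\qquad b_{in}=-3\quad(2\leq i\leq n-2),\\
b_{ij}=\begin{cases}12&\text{if } j=i+1,\\ 6&\text{if } j>i+1\end{cases}\qquad(2\leq i<j\leq n-1).
\end{gather*}

\begin{lemma}\label{l:periodic}
\begin{itemize}
\item[(1)] The relabeling $i\mapsto i-1 \pmod n$ carries $\mu_1(Q_n)$ to $Q_n$.
\item[(2)] The identity is the only permutation of the vertices preserving $Q_n$.
\item[(3)] If $k$ is a middle vertex, then $\mu_k(Q_n)$ is a fork with point of return $k$, and it has more arrows than $Q_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The paths of length two through $1$ are $l\to1\to2$ and $l\to1\to n$, where $3\leq l\leq n-1$. Hence $\mu_1$ reverses the arrows at $1$, subtracts $9$ from $b_{2l}$, adds $9$ to $b_{ln}$, and changes nothing else. The new entries at the vertex $2$ are
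\[
b'_{23}=3,\qquad b'_{2l}=-3\quad(4\leq l\leq n),\qquad b'_{21}=3.
\]
For $3\leq i<j\leq n$ we get $b'_{ij}=12$ if $j=i+1$ and $b'_{ij}=6$ otherwise. Finally $b'_{l1}=-3$ for $3\leq l\leq n-1$ and $b'_{n1}=3$. After relabeling, these are the entries of $Q_n$.

(2) The middle vertices are those incident with an entry $\pm12$, and they are totally ordered by the arrows. The other two vertices are distinguished by the arrows $1\to n$.

(3) Let $I=\{i\mid b_{ik}>0\}$ and $S=\{j\mid b_{kj}>0\}$. We have
\[
(I,S)=\begin{cases}
(\{1,n\},\ \{3,\dots,n-1\})&\text{if } k=2,\\
(\{n,2,\dots,k-1\},\ \{k+1,\dots,n-1,1\})&\text{if } 2<k<n-1,\\
(\{2,\dots,n-2\},\ \{1,n\})&\text{if } k=n-1.
\end{cases}
\]
Within each of these sets, all arrows go from left to right in the order listed, and $\mu_k$ does not change them. Let $i\in I$ and $j\in S$. An entry $b_{ij}<-3$ occurs only for middle vertices $i>j$, so here $b_{ij}\geq-3$. As $b_{ik},b_{kj}\geq3$, we get
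\[
b'_{ij}=b_{ij}+b_{ik}b_{kj}\geq 3\max\{b_{ik},b_{kj}\}-3>\max\{b_{ik},b_{kj}\}.
\]
Thus all arrows between $I$ and $S$ in $\mu_k(Q_n)$ go from $I$ to $S$, and (F1)--(F3) hold. Moreover $b'_{ij}>|b_{ij}|$, both when $b_{ij}>0$ and when $b_{ij}=-3$.
\end{proof}

By Lemma~\ref{l:periodic}~(2), in a quiver isomorphic to $Q_n$ each vertex corresponds to a unique vertex of $Q_n$, which we call its \emph{role}. Mutation at the vertex of role $1$ lowers all roles by one modulo $n$. We call it a \emph{forward step}. Its inverse is the mutation at the vertex of role $n$, which we call a \emph{backward step}. The sequence
\[
\mathbf{k}=(1,2,\dots,n,1,2,\dots,n,\dots)
\]
consists of forward steps, and it is clearly balanced.

\subsection{Two rows of opposite signs}
List the entries of a frozen row in the order of the roles. By \eqref{e:mutation}, a forward step replaces the row $p$ by the row $R(p)$, where
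\begin{equation}\label{e:R}
R(p)_j=\begin{cases}
p_{j+1}+3[p_1]_+&\text{if } j=1\text{ or } j=n-1,\\
p_{j+1}-3[-p_1]_+&\text{if } 2\leq j\leq n-2,\\
-p_1&\text{if } j=n.
\end{cases}
\end{equation}
The map $R$ is a bijection of $\Z^n$, and a backward step acts by $R^{-1}$. Put $x_s(p)=R^s(p)_1$. This is the entry $p_{k_{s+1};t_s}$ of the row at the vertex which is about to be mutated.

\begin{lemma}\label{l:rows}
Let $q\in\Z^n$ be given by $q_1=q_2=-1$, $q_j=3j-7$ for $3\leq j\leq n-1$, and $q_n=3n-10$. Then for all $s\geq0$ we have
\[
x_s(\varepsilon_1)\geq3^s\qquad\text{and}\qquad x_s(q)<0.
\]
Moreover, $|x_s(q)|\geq2|x_{s-2}(q)|$ for $s\geq n$.
\end{lemma}

\begin{proof}
Consider the rows $p$ such that $p_1>0$, $p_2,\dots,p_{n-1}\geq0$ and $p_n\geq-p_1$. For such a row,
\[
R(p)=(p_2+3p_1,\ p_3,\dots,p_{n-1},\ p_n+3p_1,\ -p_1)
\]
satisfies the same conditions, and $R(p)_1\geq3p_1$. Applying this to $\varepsilon_1$ gives the first inequality.

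Now write $x_s=x_s(q)$. The last entry of $R^{s+1}(q)$ is $-x_s$. Following it through $n-1$ further applications of \eqref{e:R}, we obtain
\begin{equation}\label{e:recurrence}
x_{s+n}=-x_s+3[x_{s+1}]_+-3\sum_{j=2}^{n-2}[-x_{s+j}]_++3[x_{s+n-1}]_+.
\end{equation}
Following the entries of $q$ itself in the same way, we find successively $x_0=q_1$, $x_1=q_2$, $x_{j-1}=q_j-3(j-2)$ for $3\leq j\leq n-1$, and $x_{n-1}=q_n-3(n-3)$. All of these equal $-1$.

Put $y_s=-x_s$. We claim that $y_s>0$ for $s\geq0$ and that $y_s\geq y_{s-2}$ for $s\geq2$. This holds for $s<n$. Assume it for all indices less than $s+n$. Then \eqref{e:recurrence} and the inequality $y_s\leq y_{s+2}$ yield
\[
y_{s+n}=3\sum_{j=2}^{n-2}y_{s+j}-y_s\ \geq\ 2\sum_{j=2}^{n-2}y_{s+j}\ \geq\ 2y_{s+n-2}.
\]
This proves the claim and the last assertion.
\end{proof}

\subsection{Monotonicity}

\begin{lemma}\label{l:monotone}
Let $B$ be the matrix of $Q_n$. A sequence of mutations which transforms $\wh B$ into $\wh B_{t_s}$, even up to a relabeling of the mutable vertices, has length at least $s$. In particular, $\mathbf{k}$ is monotone.
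\end{lemma}

\begin{proof}
Take such a sequence of minimal length. It never mutates twice in a row at the same vertex. Suppose that one of its steps is neither a forward nor a backward step, and consider the first one. By Lemma~\ref{l:periodic}~(3), this step produces a fork with more arrows than $Q_n$, whose point of return is the vertex just mutated. By Lemma~\ref{l:fork} and induction, the same holds after each later step. This is impossible, since the final quiver is isomorphic to $Q_n$.

A forward step next to a backward step would be a repeated mutation. So the sequence consists of forward steps only or of backward steps only. It therefore transforms the row $\varepsilon_1$ into $R^r(\varepsilon_1)$, where $|r|$ is its length. A relabeling which identifies the resulting matrix with $\wh B_{t_s}$ preserves roles. Hence $R^r(\varepsilon_1)=R^s(\varepsilon_1)$, and so $R^{|s-r|}(\varepsilon_1)=\varepsilon_1$. By Lemma~\ref{l:rows}, this forces $r=s$.
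\end{proof}

Combining Lemmas~\ref{l:rows} and~\ref{l:monotone}, we obtain our first main result.

\begin{theorem}\label{t:counterexample}
Conjecture~\ref{con:GN} fails in each rank $n\geq4$. More precisely, the sequence $\mathbf{k}=(1,\dots,n,1,\dots,n,\dots)$ is monotone and balanced for the connected quiver $Q_n$. For the extension with frozen rows $\varepsilon_1$ and $q$, the coefficient vector at the mutated vertex has a positive and a negative entry at every step, and both entries grow at least exponentially in absolute value.
\end{theorem}

For $n=4$, the extension is
\[
\wt B=\left(\begin{array}{rrrr}
0&3&-3&3\\-3&0&12&-3\\3&-12&0&3\\-3&3&-3&0\\\hline
1&0&0&0\\-1&-1&2&2
\end{array}\right),
\]
and the coefficient vectors at the mutated vertices are
\[
(1,-1),\ (3,-1),\ (9,-1),\ (30,-1),\ (98,-2),\ (318,-2),\ \dots
\]

\begin{remark}\label{r:green}
Since $R(\varepsilon_i)=\varepsilon_{i-1}$ for $i\geq2$, Lemma~\ref{l:rows} shows that $\mathbf{k}$ is a green sequence. We also get a counterexample by adjoining the single row $q$ to the principal extension.
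\end{remark}

\begin{remark}
The model for $Q_n$ is the Somos-4 quiver. The two parameters of the Somos-4 recurrence correspond to periodic frozen rows of opposite signs~\cite{FM11}. That quiver has single arrows, so Lemma~\ref{l:fork} does not give monotonicity for it. This is the reason for the large multiplicities in $Q_n$.
\end{remark}

\section{Sign-coherence up to finitely many exceptions}\label{S:bound}
Throughout this section, $Q$ is a Jacobi-finite quiver with $n$ vertices, $B$ is its matrix and $D=D(Q)$.

\subsection{The choice of a potential}
If $Q$ is a full subquiver of $\wt Q$, the \emph{restriction} to $Q$ of a potential on $\wt Q$ is obtained by deleting the cycles which do not lie in $Q$.

\begin{lemma}\label{l:potential}
Let $\wt Q$ be a quiver containing $Q$ as a full subquiver. There is a non-degenerate potential on $\wt Q$ whose restriction $W$ to $Q$ satisfies $\dim J(Q,W)\leq D$.
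\end{lemma}

\begin{proof}
Let $W$ be a potential on $Q$. The image of $I_W$ in the finite-dimensional algebra $\wh{\C Q}/\fm^{D+1}$ is spanned by finitely many elements $w'(\partial_\gamma W)w''$, where $w',w''$ are paths. These depend linearly on finitely many coefficients of $W$. For at least one potential, this image has codimension at most $D$. Choosing a suitable minor, we get a non-zero polynomial function $f$ such that
\[
f(W)\neq0\quad\Longrightarrow\quad\dim\wh{\C Q}/(I_W+\fm^{D+1})\leq D.
\]
In an algebra of dimension at most $D$, the $D$-th power of the radical vanishes. So $f(W)\neq0$ implies $\fm^D\subseteq I_W+\fm^{D+1}$, and then $\fm^D\subseteq I_W+\fm^l$ for all $l$. As $I_W$ is closed, we get $\fm^D\subseteq I_W$ and $\dim J(Q,W)\leq D$.

Through restriction, $f$ is a non-zero polynomial function on the potentials of $\wt Q$. Adjoin it to the family given by Theorem~\ref{t:DWZ}~(1) for $\wt Q$. All these functions are defined over a countable subfield of $\C$. Any potential whose coefficients are algebraically independent over this subfield has the required properties.
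\end{proof}

\subsection{Arrows between frozen vertices}
Let $p,q\in\Z^n$. Form the quiver $\wt Q$ by adding to $Q$ two vertices $u$ and $v$, with
\[
b_{uj}=p_j,\qquad b_{vj}=q_j\quad(1\leq j\leq n),\qquad b_{uv}=0.
\]
Mutating $\wt Q$ at vertices of $Q$ only, we obtain quivers $\wt Q_t$ for $t\in\T_n$. Contrary to the usual convention, we keep the arrows between $u$ and $v$. Let $\delta_t$ be the $(u,v)$-entry of $\wt Q_t$. The $(u,j)$-entry of $\wt Q_t$ is $p_{j;t}$ and the $(v,j)$-entry is $q_{j;t}$. So if $t$ and $t'$ are joined by an edge labeled $k$, then \eqref{e:mutation} gives
\begin{equation}\label{e:delta}
|\delta_{t'}-\delta_t|=[-p_{k;t}\,q_{k;t}]_+.
\end{equation}

\begin{proposition}\label{p:arrows}
For all $t\in\T_n$, we have
\[
-D\,\|p_-\|\,\|q_+\|\ \leq\ \delta_t\ \leq\ D\,\|p_+\|\,\|q_-\|.
\]
\end{proposition}

\begin{proof}
Exchanging $u$ and $v$, it suffices to prove the second inequality. Choose a potential $\wt W$ on $\wt Q$ as in Lemma~\ref{l:potential}, and let $W$ be its restriction to $Q$. By mutation we get quivers with potentials $(\wt Q_t,\wt W_t)$. Put $e=e_u+e_v$ and
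\[
\Lambda_t=e\,J(\wt Q_t,\wt W_t)\,e.
\]
The radical $\fr_t$ of $\Lambda_t$ is the image of $e\fm e$. Let $N_t$ be the component of $\fr_t/\overline{\fr_t^2}$ formed by the classes of paths from $u$ to $v$, where the bar denotes the closure. Since we never mutate at $u$ or $v$, Theorem~\ref{t:DWZ}~(2) shows that the topological algebras $\Lambda_t$ are all isomorphic, by isomorphisms fixing $e_u$ and $e_v$. Hence
\[
\dim N_t=\dim N_{t_0}.
\]

In $\wh{\C\wt Q_t}$, both $I_{\wt W_t}$ and $(e\fm e)^2$ lie in the closed ideal $\fm^2$. Therefore the arrows from $u$ to $v$ of $\wt Q_t$ are linearly independent in $N_t$, and $\delta_t\leq\dim N_t$.

It remains to estimate $\dim N_{t_0}$. There is no arrow from $u$ to $v$ in $\wt Q$, and a path which visits $u$ or $v$ at an intermediate step vanishes in $N_{t_0}$. For vertices $i,j$ of $Q$, let $P_{ij}\subseteq\wh{\C Q}$ be the closed span of the paths from $i$ to $j$, and let $J_{ij}$ be its image in $J(Q,W)$. Composing paths from left to right, we thus have a surjection
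\[
\bigoplus_{\alpha:u\to i}\ \bigoplus_{\beta:j\to v}P_{ij}\longrightarrow N_{t_0},\qquad w\longmapsto\alpha w\beta,
\]
where $\alpha$ and $\beta$ run over arrows of $\wt Q$. For each arrow $\gamma$ of $Q$, the difference $\partial_\gamma\wt W-\partial_\gamma W$ is a possibly infinite combination of paths passing through $u$ or $v$. So $\alpha w\beta$ vanishes in $N_{t_0}$ whenever $w\in I_W$. The surjection therefore factors through the spaces $J_{ij}$, and
\[
\dim N_{t_0}\leq\sum_{i,j=1}^n[p_i]_+[-q_j]_+\dim J_{ij}\leq D\,\|p_+\|\,\|q_-\|.
\qedhere
\]
\end{proof}

Proposition~\ref{p:arrows} and \eqref{e:delta} immediately give our second main result.

\begin{theorem}\label{t:bound}
Let $Q$ be a Jacobi-finite quiver and $p,q\in\Z^n$. For all $t\in\T_n$ and $1\leq k\leq n$, we have
\[
p_{k;t}\,q_{k;t}\ \geq\ -D(Q)\,\bigl(\|p_+\|\,\|q_-\|+\|p_-\|\,\|q_+\|\bigr).
\]
\end{theorem}

For $p=\varepsilon_i$ and $q=\varepsilon_j$ the right hand side is zero, and we recover the sign-coherence of $c$-vectors. In that case $N_{t_0}=0$ for every potential, and the argument is essentially the one in the appendix of~\cite{Fu17}.

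\subsection{Coefficient vectors vs $c$-vectors}

\begin{corollary}\label{c:finite}
Let $\wt B$ be an extension of $B$ whose frozen entries have absolute value at most $h$.
\begin{itemize}
\item[(1)] A coefficient vector of $\wt B$ which is not sign-coherent has norm at most $2Dh^2$. In particular, there are only finitely many such vectors.
\item[(2)] If $\|c_{k;t}\|>Dh$, then the $k$-th coefficient vector of $\wt B$ at $t$ is sign-coherent, and its non-zero entries have the sign of $c_{k;t}$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Let $x$ be a non-zero entry of such a vector. There is an entry $y$ of the opposite sign, and Theorem~\ref{t:bound} gives $|x|\leq|xy|\leq2Dh^2$.

(2) Choose $i$ with $|(\varepsilon_i)_{k;t}|=\|c_{k;t}\|$. Suppose that $p$ is a frozen row such that $p_{k;t}$ is non-zero and of sign opposite to that of $c_{k;t}$. Theorem~\ref{t:bound} with $q=\varepsilon_i$ gives $\|c_{k;t}\|\leq D\|p_-\|\leq Dh$, a contradiction.
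\end{proof}

We call a sequence $\mathbf{k}$ \emph{transient} if each vector of $\Z^n$ equals $c_{k;t_s}$ for only finitely many pairs $(k,s)$. This condition depends only on $B$ and $\mathbf{k}$.

\begin{corollary}\label{c:transient}
Let $Q$ be a Jacobi-finite quiver and $\wt B$ an extension of its matrix.
\begin{itemize}
\item[(1)] $\wt B$ is eventually sign-coherent along every transient sequence.
\item[(2)] Along every infinite green sequence, the coefficient vector of $\wt B$ at the vertex about to be mutated is eventually nonnegative.
\end{itemize}
\end{corollary}

\begin{proof}
Along a transient sequence, $\min_k\|c_{k;t_s}\|$ tends to infinity. So (1) follows from Corollary~\ref{c:finite}~(2).

For (2), Lemma~\ref{l:potential} with $\wt Q=Q$ gives a non-degenerate potential $W$ such that $J=J(Q,W)$ is finite-dimensional. By a theorem of Nagao (\cite{Nagao13}, {\it cf.} Section~5 of~\cite{Keller20}), the vectors $c_{k_s;t_{s-1}}$ of a green sequence are the dimension vectors of pairwise non-isomorphic $J$-modules $E_s$ with $\Ext^1_J(E_s,E_s)=0$. Such a module has an open orbit in its module variety, so only finitely many of them share a dimension vector. Hence $\|c_{k_s;t_{s-1}}\|$ tends to infinity, and Corollary~\ref{c:finite}~(2) applies again.
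\end{proof}

By Theorem~\ref{t:counterexample} and Remark~\ref{r:green}, the finiteness in Corollary~\ref{c:finite}~(1) and the conclusion of Corollary~\ref{c:transient}~(2) both fail for $Q_n$. So the hypothesis that $Q$ is Jacobi-finite cannot be dropped.

\section{Recurrent $c$-vectors}\label{S:special}
In this section we show that, for acyclic quivers, transience is also necessary in Corollary~\ref{c:transient}~(1). We then show that, for Jacobi-finite quivers, it cannot be replaced by the hypotheses of Conjecture~\ref{con:GN}.

\subsection{Acyclic quivers}
Let $Q$ be an acyclic quiver. Let $H$ be the path algebra of $Q$ or of its opposite, with indecomposable projective modules $P_1,\dots,P_n$, and let $\cc_H$ be its cluster category~\cite{BMRRT06}. Starting from $T_{j;t_0}=\Sigma P_j$, mutation attaches to each $t\in\T_n$ a cluster-tilting object $T_t=\bigoplus_jT_{j;t}$. For $X\in\cc_H$ there is a triangle
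\[
T''\to T'\to X\to\Sigma T''\qquad\text{with } T',T''\in\add T_t.
\]
The \emph{index} $\ind_t(X)\in\Z^n$ is the coordinate vector of $[T']-[T'']$ in the basis $([T_{j;t}])_j$. If $X$ is rigid, its indices transform as a frozen row does (\cite[Theorem~3.1]{DK08}, together with~\cite{BMR08}). That is, for one of the two choices of $H$, which we now fix, we have
\begin{equation}\label{e:index}
\ind_t(X)=(p_{1;t},\dots,p_{n;t}),\qquad\text{where } p=\ind_{t_0}(X).
\end{equation}

The object $T_t$ is the image of a $2$-term silting object $M\oplus\Sigma P$ of $\der^b(\opname{mod}H)$, where $M$ is a support tilting module and $P$ is projective. We denote this silting object by $T_t$ as well. Let $\langle-,-\rangle$ be the Euler form, and define $d_{k;t}\in\Z^n$ by $\langle T_{j;t},d_{k;t}\rangle=\delta_{jk}$. We use the following result of Fu~\cite[Sections~3.2 and~4.1]{Fu17}: if $d_{k;t}$ is positive, then it is the dimension vector of an exceptional $H$-module $E\in\opname{Fac}M$.

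\begin{lemma}\label{l:opposite}
Let $Q$ be acyclic and let $c$ be a $c$-vector. There is a row $p\in\Z^n$ such that, whenever $c_{k;t}=\pm c$, the entry $p_{k;t}$ is non-zero and its sign is opposite to that of $c_{k;t}$.
\end{lemma}

\begin{proof}
As $T_t$ is a $2$-term silting object, there is a triangle $P_i\to T''\to T'\to\Sigma P_i$ in $\der^b(\opname{mod}H)$ with $T',T''\in\add T_t$. Its image in $\cc_H$ computes $\ind_t(\Sigma P_i)$. Since $\ind_{t_0}(\Sigma P_i)=\varepsilon_i$, we obtain from \eqref{e:index} that
\[
(\varepsilon_i)_{k;t}=\langle T',d_{k;t}\rangle-\langle T'',d_{k;t}\rangle=-\langle P_i,d_{k;t}\rangle.
\]
In other words, $c_{k;t}=-d_{k;t}$.

Mutation at $k$ changes the signs of both $c_{k;t}$ and $p_{k;t}$. So we may assume that $c$ is positive, and we need only consider the pairs $(k,t)$ with $c_{k;t}=-c$. For each such pair, $c=d_{k;t}=\dimv E$ for an exceptional module $E\in\opname{Fac}M$. Exceptional $H$-modules are determined by their dimension vectors, so $E$ does not depend on $(k,t)$. Put $p=\ind_{t_0}(E)$.

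The module $M$ is a tilting module over its support algebra, which is hereditary. Hence $E\in\opname{Fac}M$ admits an exact sequence $0\to M''\to M'\to E\to0$ with $M',M''\in\add M$. Its image in $\cc_H$ computes $\ind_t(E)$. Since $E$ is rigid, \eqref{e:index} gives
\[
p_{k;t}=\langle M',d_{k;t}\rangle-\langle M'',d_{k;t}\rangle=\langle E,E\rangle=1,
\]
while $c_{k;t}$ is negative.
\end{proof}

\begin{theorem}\label{t:acyclic}
Let $Q$ be an acyclic quiver with matrix $B$, and let $\mathbf{k}$ be any infinite sequence of mutations. Then every extension of $B$ is eventually sign-coherent along $\mathbf{k}$ if and only if $\mathbf{k}$ is transient.
\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{c:transient}~(1). Suppose that $c=c_{k;t_s}$ for infinitely many pairs $(k,s)$. Adjoin to the principal extension the row $p$ given by Lemma~\ref{l:opposite}. For each of these pairs, the $k$-th coefficient vector at $t_s$ is not sign-coherent.
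\end{proof}

\subsection{The torus with one boundary component}
Let $Q$ be the quiver with matrix
\[
B=\left(\begin{array}{rrrr}
0&1&-1&1\\-1&0&2&-1\\1&-2&0&1\\-1&1&-1&0
\end{array}\right).
\]
It is the quiver of a triangulation of the torus with one boundary component and one marked point, which lies on the boundary. The two internal triangles have sides $1,2,3$ and $4,2,3$. Like every quiver of an unpunctured surface, $Q$ is Jacobi-finite~\cite{LF09}.

\begin{proposition}\label{p:torus}
The sequence $\mathbf{k}=(1,2,3,4,1,2,3,4,\dots)$ is monotone and balanced for $Q$. The extension with frozen rows
\[
(0,1,-1,0),\qquad(1,-1,0,0),\qquad(0,0,1,-1)
\]
has two coefficient vectors which are not sign-coherent at every step.
\end{proposition}

\begin{proof}
Only the identity permutation preserves $Q$, and each $\mu_k(Q)$ is isomorphic to $Q$. So in every seed each vertex has a well-defined role in $\{1,2,3,4\}$. A direct calculation shows that the roles change as follows:
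\begin{itemize}
\item[$\circ$] mutation at role $1$ lowers all roles by one modulo $4$;
\item[$\circ$] mutation at role $4$ raises all roles by one modulo $4$;
\item[$\circ$] mutation at role $2$ or $3$ exchanges the roles $2$ and $3$, and fixes $1$ and $4$.
\end{itemize}
Thus $\mathbf{k}$ always mutates at role $1$. Listing entries in the order of the roles, each step acts on a frozen row by
\[
p\longmapsto(p_2+[p_1]_+,\ p_3-[-p_1]_+,\ p_4+[p_1]_+,\ -p_1).
\]
This map permutes the three given rows cyclically. So the coefficient vectors at the roles $2$ and $3$ always have entries $1$, $-1$ and $0$ in some order.

It remains to prove that $\mathbf{k}$ is monotone. The graph whose vertices are the matrices $\wh B_t$, up to relabeling of the mutable vertices, and whose edges are the mutations, is the exchange graph of the cluster algebra ({\it cf.}~\cite{BDP14,BY13}). For an unpunctured surface this is the flip graph. Its fundamental group is generated by the squares and pentagons obtained by mutating alternately at two vertices joined by no arrow and by one arrow, respectively~\cite[Theorems~3.10 and~7.11]{FST08}. Here there are no squares, since any two vertices of $Q$ are adjacent.

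Give the mutations at the roles $1,2,3,4$ the weights $2,1,-1,-2$. By the rules above, the weight changes sign when an edge is traversed backwards. Along a pentagon, record the role of the vertex about to be mutated and the role of the other vertex. The rules give the cycle
\[
(1,2)\to(1,4)\to(3,4)\to(4,2)\to(3,1)\to(1,2).
\]
It contains all five pairs joined by a single arrow, so every pentagon has this form, up to orientation. Its total weight is $2+2-1-2-1=0$. Consequently the total weight of a path in the exchange graph depends only on its endpoints. The first $s$ steps of $\mathbf{k}$ have weight $2s$, and no edge has weight greater than $2$. So every path with the same endpoints has length at least $s$.
\end{proof}

\appendix

\section{Mutations of forks}\label{S:appendix}
We include a proof of Warkentin's lemma, so that Theorem~\ref{t:counterexample} depends on nothing but the rule \eqref{e:mutation}.

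\begin{proof}[Proof of Lemma~\ref{l:fork}]
Reversing all arrows if necessary, we may assume that $b_{rk}>0$. Let $I=\{i\mid b_{ik}>0\}$ and $S=\{j\mid b_{kj}>0\}$, so that $r\in I$. By (F3), each vertex $j$ with $b_{jr}>0$ satisfies
\begin{equation}\label{e:fork}
b_{kj}>\max\{b_{jr},b_{rk}\}.
\end{equation}
In particular, all such vertices lie in $S$. Hence $S$ is not empty, and $r$ is a source of the full subquiver on $I$. By (F2), the full subquivers on $I$ and on $S$ are acyclic. They are not changed by $\mu_k$.

Let $i\in I$ and $j\in S$, so that $b'_{ij}=b_{ij}+b_{ik}b_{kj}$. We claim that
\[
b'_{ij}>\max\{b_{ik},\,b_{kj},\,|b_{ij}|\}.
\]
This is clear if $b_{ij}>0$. Otherwise $i\to k\to j\to i$ is an oriented cycle, so $i=r$ by (F2). Then (F1) and \eqref{e:fork} give
\[
b'_{rj}=b_{rk}b_{kj}-b_{jr}>2b_{kj}-b_{kj}=b_{kj}>\max\{b_{jr},b_{rk}\},
\]
which proves the claim.

Thus in $\mu_k(F)$ all arrows between $I$ and $S$ go from $I$ to $S$, and the full subquiver on $I\cup S$ is acyclic. The paths of length two through $k$ are now $j\to k\to i$ with $j\in S$ and $i\in I$. So the claim shows that $\mu_k(F)$ satisfies (F1)--(F3) with point of return $k$, and that the number of arrows has increased.
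\end{proof}

\end{document}
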